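\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\sf E}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\tp}{{\sf T}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Distortions for a Bivariate Gaussian Source Over a Gaussian MAC with a One-Way Conference Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two encoders observe the components of a memoryless bivariate Gaussian source and share a Gaussian multiple-access channel. Encoder~1 can first send Encoder~2 a message of rate $C_{12}$. We determine the high-resolution distortion region for every $C_{12}$ and all powers, up to a factor that tends to one uniformly in these parameters. In particular, we obtain the exact high-${\sf SNR}$ constant for a link of fixed capacity, which was known only for $C_{12}=0$ and $C_{12}=\infty$. For $C_{12}=\infty$ we determine the entire distortion region at every ${\sf SNR}$. We also identify optimal distortion pairs for which both $C_{12}$ and the ${\sf SNR}$ are finite. The main tool is a sharp inequality that bounds the entropy of the sum of two dependent random vectors in terms of their mutual information and a weighted mean-square difference.
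\end{abstract}

\section{Introduction and Problem Statement}

We study the joint source-channel coding problem of Bross and Laufer \cite{BL}. Each component of a bivariate Gaussian source is observed by its own encoder, and one receiver estimates both components from the output of a Gaussian multiple-access channel (MAC). A noiseless link runs from Encoder~1 to Encoder~2. The question is how much this link can reduce the two distortions.

Boldface letters denote $n$-vectors. Logarithms are natural and rates are in nats. We write $\bar\theta=1-\theta$ for $\theta\in[0,1]$, and $[x]^+=\max\{x,0\}$. The conditional entropy power of an $n$-vector is $\cN(\bX|W)=e^{2h(\bX|W)/n}/(2\pi e)$.

The pairs $(S_{1,k},S_{2,k})$ are IID zero-mean Gaussian with covariance
\[
{\sf K}_{SS}=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0\le\rho<1 .
\]
Taking unit variances amounts to working with the normalized distortions $d_\nu=D_\nu/\sigma^2$ of \cite{BL}. A code of block-length $n$ has a conference message $W=f(\bS_1)$, taking at most $e^{nC_{12}}$ values, and channel inputs
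\[
\bX_1=\varphi_1(\bS_1),\qquad \bX_2=\varphi_2(\bS_2,W),\qquad \E\|\bX_\nu\|^2\le nP_\nu .
\]
The receiver forms estimates $\hat\bS_1,\hat\bS_2$ from
\[
\bY=\bX_1+\bX_2+\bZ ,
\]
where $\bZ$ is independent of the source and has IID zero-mean Gaussian entries of variance $N$. We assume $P_1,P_2,N>0$. As in \cite{BL}, $C_{12}=\infty$ means that Encoder~2 knows $\bS_1$.

\medskip
{\it Definition 1:} The pair $(d_1,d_2)$ is {\it achievable} if some sequence of codes satisfies $\varlimsup\frac1n\E\|\bS_\nu-\hat\bS_\nu\|^2\le d_\nu$ for $\nu=1,2$. An achievable pair is {\it optimal} if no other achievable pair is at most as large in both coordinates.
\medskip

The set of achievable pairs is closed, by a diagonal argument.

Lapidoth and Tinguely \cite{LT} treated $C_{12}=0$. They showed that at high ${\sf SNR}$ the optimal product $d_1d_2$ behaves as $(1-\rho^2)N/(P_1+P_2+2\rho\sqrt{P_1P_2})$. Further necessary conditions for the MAC without a conference are given in \cite{LW,GGY,YLC}. For independent messages, the capacity region with conferencing is known \cite{Willems,BLW}. For discrete sources, separation is optimal when one source is known to both encoders and must be recovered losslessly \cite{GE}. Bross and Laufer \cite{BL} extended the vector-quantizer of \cite{LT} to $C_{12}>0$, gave a necessary condition that does not involve $C_{12}$, and found the high-${\sf SNR}$ asymptotics for $C_{12}=\infty$. To our knowledge, neither the asymptotics for $0<C_{12}<\infty$ nor the finite-${\sf SNR}$ region for $C_{12}=\infty$ has been determined before.

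Our results are the following.
\begin{itemize}
\item A necessary condition that depends on $C_{12}$ and holds at every ${\sf SNR}$ (Theorem~\ref{th:nec}).
\item The exact distortion region for $C_{12}=\infty$ at every ${\sf SNR}$ (Theorem~\ref{th:inf}).
\item Tightness of the necessary condition at high resolution, uniformly in $P_1,P_2,N$ and $C_{12}$ (Theorem~\ref{th:hr}). This gives the high-${\sf SNR}$ constant for every $C_{12}$ (Corollary~\ref{cor:snr}).
\item Exactly optimal pairs with finite $C_{12}$ and finite ${\sf SNR}$ (Theorem~\ref{th:point}).
\end{itemize}
We do not determine the whole region for finite $C_{12}$ at arbitrary ${\sf SNR}$. Two assertions of \cite{BL} conflict with our results; see Remarks~\ref{rem:BL1} and~\ref{rem:BL2}.

The difficulty in the converse is that, given $W$, the sources are no longer Gaussian and their maximal correlation can be arbitrarily close to one. The maximal-correlation argument of \cite{LT} is therefore unavailable. We use mutual information instead, since conditioning on $W$ cannot increase $I(\bS_1;\bS_2)$. Bounding a mutual information through an auxiliary noisy observation is Ozarow's idea \cite{Oz}, and it was applied to the inputs of a Gaussian MAC in \cite{KLC,SK}. Those works bound the resulting conditional entropies through the input covariance. We bound them through one weighted difference of the inputs, by following a conditional covariance matrix along a continuous observation, as in \cite{Duncan,GSV} and in stochastic localization \cite{Eldan}. Our coding scheme combines Willems's common codeword \cite{Willems} with Wyner--Ziv refinement of a channel output, an idea from systematic lossy coding \cite{SVZ}.

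Section~II states the results. Section~III proves the entropy inequality and the necessary condition. Sections~IV--VII prove the remaining results, and the Appendix analyzes the coding scheme.

\section{Main Results}

Let $T(a,b)=a^2+b^2+2\rho ab$, and define the {\it effective power}
\begin{equation}\label{eq:Pi}
\Pi=\max_{\substack{0\le a\le\sqrt{P_1}\\ 0\le b\le\sqrt{P_2}}}
\min\Bigl\{T(a,b)+\bigl(\sqrt{P_1-a^2}+\sqrt{P_2-b^2}\bigr)^2,\ e^{2C_{12}}T(a,b)\Bigr\}.
\end{equation}
For $C_{12}=\infty$ the second term in the minimum is omitted. One may think of $a$ and $b$ as the amplitudes of two private signals with correlation $\rho$. The remaining power carries a common codeword of rate at most $C_{12}$.

Lemma~\ref{lem:dual} below shows that
\begin{equation}\label{eq:Pidual}
\Pi=\min_{0<\theta<1}\frac{\bar\theta P_1+\theta P_2}{\theta\bar\theta+e^{-2C_{12}}\omega(\theta)^2},
\qquad
\omega(\theta)\triangleq\frac{1-\sqrt{1-4(1-\rho^2)\theta\bar\theta}}{2\sqrt{1-\rho^2}} .
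\end{equation}
The effective power equals $P_1+P_2+2\rho\sqrt{P_1P_2}$ at $C_{12}=0$, and $(\sqrt{P_1}+\sqrt{P_2})^2$ at $C_{12}=\infty$. For $P_1=P_2$ the minimum in \eqref{eq:Pidual} is at $\theta=1/2$, so that
\begin{equation}\label{eq:Pisym}
\Pi=\frac{4P_1}{1+e^{-2C_{12}}\frac{1-\rho}{1+\rho}} .
\end{equation}

\subsection{Necessary condition}

\begin{theorem}\label{th:nec}
Every achievable pair satisfies
\begin{align}
d_1&\ge(1-\rho^2)\,e^{-2C_{12}}\frac{N}{N+P_1},\label{eq:n1}\\
d_2&\ge(1-\rho^2)\frac{N}{N+P_2},\label{eq:n2}\\
d_1d_2&\ge(1-\rho^2)\frac{N}{\Pi}\cdot\frac{P_1+P_2}{N+P_1+P_2}.\label{eq:n3}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:nec}.
\end{IEEEproof}

\subsection{Distortion region with unlimited conferencing capacity}

For $0\le\beta\le1$ let
\[
\Delta_\beta=\frac{N+\bar\beta P_2}{N+P_1+P_2+2\sqrt{\beta P_1P_2}},\qquad
x_\beta=\frac{(1-\rho^2)N}{N+\bar\beta P_2}.
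\]

\begin{theorem}\label{th:inf}
Let $C_{12}=\infty$. A pair $(d_1,d_2)$ is achievable if, and only if, for some $0\le\beta\le1$,
\begin{equation}\label{eq:inf}
d_1\ge\Delta_\beta,\qquad
d_2\ge x_\beta+\Bigl(\Bigl[\rho\sqrt{\Delta_\beta}-\sqrt{(1-\Delta_\beta)(1-\rho^2-x_\beta)}\Bigr]^+\Bigr)^2 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inf}.
\end{IEEEproof}

\begin{remark}\label{rem:BL1}
The second inequality of \cite[Theorem~1]{BL} implies $(1-\rho^2)/d_2\le1+(1-\rho^2)P_2/N$. The factor $1-\rho^2$ on the right cannot be kept. Take $\rho^2=1/2$, $P_1=4$, $P_2=N=1$ and $C_{12}=\infty$. The uncoded inputs $X_1=2S_1$ and $X_2=\sqrt2S_2-S_1$ meet the power constraints and give $(d_1,d_2)=(1/3,1/4)$. That inequality would require $d_2\ge1/3$.
\end{remark}

\subsection{High-resolution region and high-${\sf SNR}$ asymptotics with fixed conferencing capacity}

\begin{theorem}\label{th:hr}
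For each $\rho\in[0,1)$ there is a constant $A$ with the following property, for all $P_1,P_2,N>0$ and all $C_{12}\in[0,\infty]$. If $(d_1,d_2)$ satisfies \eqref{eq:n1}--\eqref{eq:n3} and $d\triangleq\max\{d_1,d_2\}\le A^{-3}$, then
\[
\bigl((1+Ad^{1/3})d_1,\ (1+Ad^{1/3})d_2\bigr)
\]
is achievable.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:hr}.
\end{IEEEproof}

\begin{corollary}\label{cor:snr}
Fix $\rho,P_1,P_2$ and $C_{12}\in[0,\infty]$. For each $N$ let $(d_1^*,d_2^*)$ be an optimal pair, and suppose that both coordinates tend to zero with $N$. Then
\[
\lim_{N\to0}\frac{\Pi}{N}\,d_1^*d_2^*=1-\rho^2 .
\]
\end{corollary}

The cases $C_{12}=0$ and $C_{12}=\infty$ are the high-${\sf SNR}$ results of \cite{LT} and \cite[Theorem~3]{BL}.

Separation scheme~1 of \cite{BL} is distributed source coding followed by channel coding for the MAC with conferencing. Let $\Pi_0$ denote \eqref{eq:Pi} evaluated at $\rho=0$.

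\begin{corollary}\label{cor:sep}
Let $\rho>0$ and $C_{12}<\infty$. Then $\Pi_0<\Pi<(\sqrt{P_1}+\sqrt{P_2})^2$. Separation scheme~1 has $\varliminf_{N\to0}d_1d_2/N\ge(1-\rho^2)/\Pi_0$, and is thus suboptimal by a factor bounded away from one.
\end{corollary}
\begin{IEEEproof}
See Section~\ref{sec:cor} for both corollaries.
\end{IEEEproof}

\begin{remark}\label{rem:BL2}
The pairs described as achievable in \cite[Sections~VIII and~IX]{BL} have $d_1d_2/N\to(1-\rho^2)/(\sqrt{P_1}+\sqrt{P_2})^2$ at fixed $C_{12}$. Theorem~\ref{th:nec} shows that no scheme does this.
\end{remark}

\medskip
{\it Discussion:} In the scheme that attains $\Pi$, the conference message is a Wyner--Ziv bin index intended for the receiver. Encoder~2 uses it only to select the common codeword. The private signals therefore keep the full correlation $\rho$, and this is the gain over separation. For example, let $P_1=P_2=P$ and $\rho=1/2$, and let the link carry half a bit per symbol. The effective power is then $24P/7$. It is $8P/3$ for separation, $3P$ with no link, and $4P$ with an unlimited link.

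\subsection{Optimal pairs at finite ${\sf SNR}$ with fixed conferencing capacity}

\begin{theorem}\label{th:point}
Let $\rho>0$. Suppose that $P_1=a^2+v_1^2$ and $P_2=b^2+v_2^2$, where $a,b,v_1,v_2>0$ satisfy
\[
ab=\frac{\rho N}{1-\rho^2},\qquad
\frac{\rho a}{b}<\frac{v_1}{v_2}<\frac{a}{\rho b},\qquad
e^{2C_{12}}=1+\frac{(v_1+v_2)^2}{N+T(a,b)} .
\]
Then the following pair is achievable and optimal:
\begin{equation}\label{eq:point}
d_1=\frac{(1-\rho^2)e^{-2C_{12}}}{1+\rho a/b},\qquad d_2=\frac{1-\rho^2}{1+\rho b/a}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:point}.
\end{IEEEproof}

For instance, if $P_1=P_2>\rho N/(1-\rho^2)$, the choice $a=b$ gives the optimal pair $\bigl((1-\rho)e^{-2C_{12}},1-\rho\bigr)$ at one value of $C_{12}$. Moving $a/b$ slightly away from one covers an interval of smaller values.

\section{Proof of Theorem~\ref{th:nec}}\label{sec:nec}

\subsection{An entropy inequality}

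In this subsection $\bX_1,\bX_2$ are arbitrary square-integrable random vectors in $\mathbb R^n$, $W$ takes finitely many values, and $\bL=\bX_1+\bX_2$. We assume that
\begin{equation}\label{eq:MI}
I(\bX_1;\bX_2|W)\le-\frac n2\log(1-\rho^2).
\end{equation}
The first lemma compares $(\bX_1,\bX_2)$ with the Gaussian pair $(a\bS_1,b\bS_2)$. It uses the noise level at which observing the sum makes that pair conditionally independent.

\begin{lemma}\label{lem:main}
Let $0<\rho<1$ and $a,b,\alpha_1,\alpha_2>0$. Put
\[
N_0=\frac{(1-\rho^2)ab}{\rho},\qquad
\kappa=\frac{\alpha_1+\alpha_2\rho a/b}{\alpha_2+\alpha_1\rho b/a}.
\]
Assume \eqref{eq:MI} and
\begin{equation}\label{eq:diff}
\E\|\bX_1-\kappa\bX_2\|^2\le n(a^2-2\rho\kappa ab+\kappa^2b^2).
\end{equation}
Let $\bY_0$ be $\bL$ plus independent white Gaussian noise of variance $N_0$, and define
\begin{align*}
J_0&=\tfrac2nI(\bL;\bY_0|W)-\log\bigl(1+T(a,b)/N_0\bigr),\\
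J_1&=\tfrac2nI(\bL;\bY_0|\bX_1,W)-\log(1+\rho b/a),\\
J_2&=\tfrac2nI(\bL;\bY_0|\bX_2,W)-\log(1+\rho a/b).
\end{align*}
Then
\begin{equation}\label{eq:two}
J_0\le J_1+J_2\qquad\text{and}\qquad\alpha_1J_1+\alpha_2J_2\le\gamma J_0 ,
\end{equation}
where $0<\gamma<\min\{\alpha_1,\alpha_2\}$ and $\gamma$ depends only on $\rho,a/b,\alpha_1,\alpha_2$.
\end{lemma}

\begin{IEEEproof}
Scaling $a,b,\bX_1,\bX_2$ and the noise by a common factor changes nothing, so we take $T(a,b)=1$. Put
\[
p=a^2+\rho ab,\qquad q=b^2+\rho ab,\qquad s=(1-\rho^2)a^2b^2,\qquad \tau^*=1+1/N_0 .
\]
Direct expansion gives
\begin{equation}\label{eq:id}
p+q=1,\qquad p^2+s=a^2,\qquad q^2+s=b^2,\qquad pq=s+\rho ab=s\tau^* .
\end{equation}
In particular,
\begin{equation}\label{eq:prod}
(1+\rho b/a)(1+\rho a/b)=\frac{pq}{a^2b^2}=(1-\rho^2)\bigl(1+T(a,b)/N_0\bigr).
\end{equation}

{\it Step 1: the first inequality.} Expanding $I(\bX_1;\bX_2,\bY_0|W)$ in two ways gives
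\begin{align*}
I(\bX_1;\bX_2|W)&\ge I(\bX_1;\bY_0|W)-I(\bX_1;\bY_0|\bX_2,W)\\
&=I(\bL;\bY_0|W)-I(\bL;\bY_0|\bX_1,W)-I(\bL;\bY_0|\bX_2,W).
\end{align*}
Together with \eqref{eq:MI} and \eqref{eq:prod}, this is $J_0\le J_1+J_2$.

{\it Step 2: a monotone matrix.} Let $\bB_t$ be an independent standard Brownian motion in $\mathbb R^n$. Observe $\mathbf F_t=t\bL+\bB_t$ for $0\le t\le1/N_0$. Write $\tau=1+t$, and let $\cF_\tau$ be generated by $W$ and the observations up to time $t$. For a random vector $\mathbf A$ and a $\sigma$-field $\mathcal G$, put $\mmse(\mathbf A|\mathcal G)=\frac1n\E\|\mathbf A-\E[\mathbf A|\mathcal G]\|^2$.

The endpoint $N_0\mathbf F_{1/N_0}$ is a sufficient statistic for the path and may be taken as $\bY_0$. The relation between mutual information and mean-square error \cite{Duncan,GSV}, valid for any square-integrable input, gives
\begin{equation}\label{eq:immse}
\begin{aligned}
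\tfrac2nI(\bL;\bY_0|W)&=\int_1^{\tau^*}\mmse(\bL|\cF_\tau)\,d\tau,\\
\tfrac2nI(\bL;\bY_0|\bX_\nu,W)&=\int_1^{\tau^*}\mmse(\bL|\cF_\tau,\bX_\nu)\,d\tau .
\end{aligned}
\end{equation}

Let $\bU=\bX_1-p\bL$, so that $\bX_2=q\bL-\bU$. Define a symmetric $2\times2$ matrix $M(\tau)$ by
\[
y^\tp M(\tau)y=\mmse(y_1\tau\bL+y_2\bU\,|\,\cF_\tau)-y_1^2\tau-y_2^2s,\qquad y\in\mathbb R^2 .
\]
We claim that $M(\tau)$ is nonincreasing in the positive semidefinite order. Since $\tau\bL=\bL-\bB_t+\mathbf F_t$, the error above equals $\mmse(y_1(\bL-\bB_t)+y_2\bU|\cF_\tau)$. For $\tau'=1+t'>\tau$,
\begin{align*}
\mmse(y_1(\bL-\bB_{t'})+y_2\bU|\cF_{\tau'})
&\le\mmse(y_1(\bL-\bB_{t'})+y_2\bU|\cF_{\tau})\\
&=\mmse(y_1(\bL-\bB_{t})+y_2\bU|\cF_{\tau})+y_1^2(\tau'-\tau),
\end{align*}
because $\bB_{t'}-\bB_t$ is independent of $\bX_1,\bX_2,W$ and the Brownian path up to time $t$. This proves the claim.

{\it Step 3: bounds that are linear in $M$.} Let $u_0=(1,0)^\tp$, $u_1=(s,-p)^\tp$ and $u_2=(s,q)^\tp$. By definition,
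\[
\mmse(\bL|\cF_\tau)=\frac1\tau+\frac{u_0^\tp Mu_0}{\tau^2}.
\]
Next,
\[
\bL-\frac{p\bX_1}{p^2+s\tau}=\frac{s\tau\bL-p\bU}{p^2+s\tau},\qquad
\bL-\frac{q\bX_2}{q^2+s\tau}=\frac{s\tau\bL+q\bU}{q^2+s\tau}.
\]
Subtracting the indicated multiple of $\bX_\nu$ and then dropping the conditioning on $\bX_\nu$ gives
\begin{align*}
\mmse(\bL|\cF_\tau,\bX_1)&\le\frac{s}{p^2+s\tau}+\frac{u_1^\tp Mu_1}{(p^2+s\tau)^2},\\
\mmse(\bL|\cF_\tau,\bX_2)&\le\frac{s}{q^2+s\tau}+\frac{u_2^\tp Mu_2}{(q^2+s\tau)^2}.
\end{align*}
By \eqref{eq:id}, $p^2+s\tau^*=p$ and $q^2+s\tau^*=q$. The three terms not involving $M$ therefore integrate to $\log\tau^*$, $\log(p/a^2)$ and $\log(q/b^2)$. These are the constants subtracted in $J_0,J_1,J_2$. Hence, for any $\gamma>0$, \eqref{eq:immse} yields
\[
\alpha_1J_1+\alpha_2J_2-\gamma J_0\le\int_1^{\tau^*}\tr\bigl(M(\tau)G(\tau)\bigr)\,d\tau ,
\]
where
\[
G(\tau)=\frac{\alpha_1u_1u_1^\tp}{(p^2+s\tau)^2}+\frac{\alpha_2u_2u_2^\tp}{(q^2+s\tau)^2}-\frac{\gamma u_0u_0^\tp}{\tau^2}.
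\]
Let $H(\tau)=\int_\tau^{\tau^*}G$. The monotone matrix $M$ has bounded variation, so Stieltjes integration by parts gives
\begin{equation}\label{eq:parts}
\alpha_1J_1+\alpha_2J_2-\gamma J_0\le\tr\bigl(M(1)H(1)\bigr)+\int_1^{\tau^*}\tr\bigl(H(\tau)\,dM(\tau)\bigr).
\end{equation}
We choose $\gamma$ so that both terms on the right are nonpositive.

{\it Step 4: the choice of $\gamma$.} Put $A_1=\alpha_1/(p(p^2+s\tau))$ and $A_2=\alpha_2/(q(q^2+s\tau))$. Integration gives
\[
H(\tau)=(\tau^*-\tau)\Bigl[A_1u_1u_1^\tp+A_2u_2u_2^\tp-\frac{\gamma}{\tau\tau^*}u_0u_0^\tp\Bigr].
\]
Let $w_\tau=pA_1u_1-qA_2u_2$. Since $qu_1+pu_2=su_0$, we have the identity
\[
A_1u_1u_1^\tp+A_2u_2u_2^\tp=\frac{w_\tau w_\tau^\tp}{p^2A_1+q^2A_2}+\frac{s^2u_0u_0^\tp}{q^2/A_1+p^2/A_2}.
\]
Using $pq=s\tau^*$, we obtain
\[
H(\tau)=(\tau^*-\tau)\Bigl[\frac{w_\tau w_\tau^\tp}{p^2A_1+q^2A_2}+\frac{\gamma(\tau)-\gamma}{\tau\tau^*}u_0u_0^\tp\Bigr],
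\]
where
\[
\gamma(\tau)\triangleq\frac{s\tau}{q(p^2+s\tau)/\alpha_1+p(q^2+s\tau)/\alpha_2}.
\]
The function $\gamma(\tau)$ is increasing. Choose
\[
\gamma=\gamma(1)=\frac{s}{qa^2/\alpha_1+pb^2/\alpha_2}.
\]
Both $qa^2$ and $pb^2$ exceed $a^2b^2>s$, so $\gamma<\min\{\alpha_1,\alpha_2\}$. With this choice $H(\tau)$ is positive semidefinite on $[1,\tau^*]$. By Step~2, the integral in \eqref{eq:parts} is nonpositive.

Finally, $H(1)$ is a positive multiple of $yy^\tp$, where $y=\alpha_1u_1/a^2-\alpha_2u_2/b^2$. By \eqref{eq:id},
\begin{align*}
y_1\bL+y_2\bU&=\alpha_1\Bigl(\bX_2-\frac{\rho b}{a}\bX_1\Bigr)-\alpha_2\Bigl(\bX_1-\frac{\rho a}{b}\bX_2\Bigr)\\
&=-\Bigl(\alpha_2+\frac{\alpha_1\rho b}{a}\Bigr)(\bX_1-\kappa\bX_2).
\end{align*}
For the Gaussian pair $(a\bS_1,b\bS_2)$, the entries of $\bL$ and $\bU$ are uncorrelated with variances $1$ and $s$. So $y_1^2+y_2^2s$ is the per-symbol variance of this combination for that pair. Therefore $y^\tp M(1)y$ is a positive multiple of
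\[
\mmse(\bX_1-\kappa\bX_2|W)-(a^2-2\rho\kappa ab+\kappa^2b^2),
\]
which is nonpositive by \eqref{eq:diff}.
\end{IEEEproof}

\begin{lemma}\label{lem:repi}
Let $0\le\rho<1$ and $0<\theta<1$. If \eqref{eq:MI} holds and $h(\bL|W)$ is finite, then
\begin{equation}\label{eq:repi}
\omega(\theta)^2\,\cN(\bX_1+\bX_2|W)\le\frac1n\E\|\bar\theta\bX_1-\theta\bX_2\|^2 .
\end{equation}
For $\rho>0$, equality holds for $(a\bS_1,b\bS_2)$ and constant $W$ whenever $a,b>0$ satisfy
\begin{equation}\label{eq:theta}
\frac{\theta}{\bar\theta}=\frac{1+\rho a/b}{1+\rho b/a}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\rho>0$. The right side of \eqref{eq:theta} increases continuously from $0$ to $\infty$ with $a/b$, so \eqref{eq:theta} has a solution.

We first verify the equality case. Normalize $T(a,b)=1$ and use the notation \eqref{eq:id}. Then $\theta=qa^2/(pq+s)$ and $\bar\theta=pb^2/(pq+s)$. Since $p^2b^2+q^2a^2-2\rho abpq=s$,
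\[
\theta\bar\theta=\frac{pq\,a^2b^2}{(pq+s)^2},\qquad
z^2\triangleq\E(\bar\theta aS_1-\theta bS_2)^2=\frac{s\,a^2b^2}{(pq+s)^2},\qquad z>0.
\]
Thus $z^2+\theta\bar\theta=z/\sqrt{1-\rho^2}$ and $z^2<\theta\bar\theta$. So $z$ is the smaller root of this quadratic, which is $\omega(\theta)$. Without the normalization this reads
\begin{equation}\label{eq:eqcase}
\E(\bar\theta aS_1-\theta bS_2)^2=\omega(\theta)^2\,T(a,b).
\end{equation}

Now let $\delta$ exceed the right side of \eqref{eq:repi}, and scale $(a,b)$ so that \eqref{eq:eqcase} equals $\delta$. Apply Lemma~\ref{lem:main} with $\alpha_1=\alpha_2=1$. Then $\kappa=\theta/\bar\theta$ and \eqref{eq:diff} holds. By \eqref{eq:two}, $J_0\le\gamma J_0$ with $\gamma<1$, so $J_0\le0$. In other words, $\cN(\bY_0|W)\le N_0+T(a,b)$. The conditional entropy power inequality \cite{EGK} states that $\cN(\bY_0|W)\ge\cN(\bL|W)+N_0$. Hence $\cN(\bL|W)\le\delta/\omega(\theta)^2$, which proves \eqref{eq:repi}.

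If \eqref{eq:MI} holds with $\rho=0$, it holds for every $\rho>0$, and we let $\rho\downarrow0$.
\end{IEEEproof}

\subsection{The two expressions for the effective power}

We use the identity
\begin{equation}\label{eq:quad}
\bar\theta\|\mathbf x_1\|^2+\theta\|\mathbf x_2\|^2=\theta\bar\theta\|\mathbf x_1+\mathbf x_2\|^2+\|\bar\theta\mathbf x_1-\theta\mathbf x_2\|^2 .
\end{equation}

\begin{lemma}\label{lem:dual}
The expressions \eqref{eq:Pi} and \eqref{eq:Pidual} are equal.
\end{lemma}

\begin{IEEEproof}
For $C_{12}=\infty$ both equal $(\sqrt{P_1}+\sqrt{P_2})^2$. Otherwise put $c=e^{-2C_{12}}$, and let $\Psi(\theta)$ be the ratio in \eqref{eq:Pidual}. It is continuous and tends to infinity at both endpoints.

If $P_1=a^2+v_1^2$ and $P_2=b^2+v_2^2$, then \eqref{eq:quad} gives
\begin{equation}\label{eq:budget}
\bar\theta P_1+\theta P_2=\theta\bar\theta\bigl(T(a,b)+(v_1+v_2)^2\bigr)+\E(\bar\theta aS_1-\theta bS_2)^2+(\bar\theta v_1-\theta v_2)^2 .
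\end{equation}
By Lemma~\ref{lem:repi} with $n=1$, the middle term is at least $\omega(\theta)^2T(a,b)$. So the right side is at least $\theta\bar\theta+c\,\omega(\theta)^2$ times the minimum in \eqref{eq:Pi}. This shows $\Pi\le\Psi(\theta)$ for every $\theta$.

For the reverse inequality, first let $\rho>0$. Let $(a,b)$ run over the arc $T(a,b)=c$, $a,b>0$. Define $\theta$ by \eqref{eq:theta}, and set $v_1=\theta\sqrt{1-c}$ and $v_2=\bar\theta\sqrt{1-c}$. The ratio $(a^2+v_1^2)/(b^2+v_2^2)$ runs continuously from $0$ to $\infty$, so it equals $P_1/P_2$ somewhere. At that point, multiply $a,b,v_1,v_2$ by the factor $\sqrt\lambda$ that makes the two powers $P_1$ and $P_2$. Both terms of the minimum in \eqref{eq:Pi} then equal $\lambda$. By \eqref{eq:eqcase} and \eqref{eq:budget}, $\lambda=\Psi(\theta)$. Hence $\Pi\ge\min\Psi$. (When $c=1$ we have $v_1=v_2=0$, which gives the stated value at $C_{12}=0$.)

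The formula
\begin{equation}\label{eq:omega}
\omega(\theta)=\frac{2\theta\bar\theta\sqrt{1-\rho^2}}{1+\sqrt{1-4(1-\rho^2)\theta\bar\theta}}
\end{equation}
shows that $\Psi(\theta)$ increases with $\rho$. Since \eqref{eq:Pi} is continuous in $\rho$, the inequality $\Pi\ge\min\Psi$ extends to $\rho=0$.
\end{IEEEproof}

\subsection{Conclusion of the proof}

Consider a code with distortions $d_1,d_2$. The maximum-entropy bound gives
\begin{equation}\label{eq:rd}
\begin{aligned}
I(\bS_1;\bY|\bS_2)&\ge\frac n2\log\frac{1-\rho^2}{d_1},\qquad
I(\bS_2;\bY|\bS_1)\ge\frac n2\log\frac{1-\rho^2}{d_2},\\
I(\bS_1,\bS_2;\bY)&\ge\frac n2\log\frac{1-\rho^2}{d_1d_2}.
\end{aligned}
\end{equation}
Since $\bS_1$ determines $\bX_1$, we have $I(\bS_2;\bY|\bS_1)\le\frac n2\log(1+P_2/N)$. Since $(\bS_2,W)$ determines $\bX_2$,
\[
I(\bS_1;\bY|\bS_2)\le H(W)+I(\bS_1;\bY|\bS_2,W)\le nC_{12}+\frac n2\log(1+P_1/N).
\]
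These prove \eqref{eq:n1} and \eqref{eq:n2}.

For \eqref{eq:n3}, write $\bZ=\bZ_1+\bZ_2$ with independent white Gaussian summands of variances $NP_\nu/(P_1+P_2)$. Put $\tilde\bX_\nu=\bX_\nu+\bZ_\nu$. Then $\bY=\tilde\bX_1+\tilde\bX_2$, and $\tilde\bX_\nu$ has power at most $(1+N/(P_1+P_2))P_\nu$.

Let $C_{12}<\infty$. By data processing, and because $W$ is a function of $\bS_1$,
\begin{equation}\label{eq:dp}
I(\tilde\bX_1;\tilde\bX_2|W)\le I(\bS_1;\bS_2|W)=I(\bS_1;\bS_2)-I(W;\bS_2)\le-\frac n2\log(1-\rho^2).
\end{equation}
Also $h(\bY)\le h(\bY|W)+nC_{12}$. Lemma~\ref{lem:repi} therefore gives
\[
e^{-2C_{12}}\omega(\theta)^2\cN(\bY)\le\tfrac1n\E\|\bar\theta\tilde\bX_1-\theta\tilde\bX_2\|^2 ,
\]
which is trivially true for $C_{12}=\infty$ as well. Add $\theta\bar\theta\,\cN(\bY)\le\theta\bar\theta\frac1n\E\|\bY\|^2$ and use \eqref{eq:quad}:
\[
\bigl(\theta\bar\theta+e^{-2C_{12}}\omega(\theta)^2\bigr)\cN(\bY)\le\Bigl(1+\frac{N}{P_1+P_2}\Bigr)(\bar\theta P_1+\theta P_2).
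\]
Minimizing over $\theta$ yields $\cN(\bY)\le(1+N/(P_1+P_2))\Pi$. Since $I(\bS_1,\bS_2;\bY)=\frac n2\log(\cN(\bY)/N)$, \eqref{eq:rd} gives \eqref{eq:n3}. The three inequalities pass to the limit along any sequence of codes. \hfill$\square$

\section{Proof of Theorem~\ref{th:inf}}\label{sec:inf}

\subsection{Coding scheme}

The next lemma superimposes a common codeword on a given code. It is also used for Theorems~\ref{th:hr} and~\ref{th:point}.

\begin{lemma}\label{lem:layer}
Consider an inner code of block-length $k$. If $C_{12}<\infty$, assume that it does not use the link. Suppose that its inputs $\bX_1',\bX_2'$ have powers at most $Q_1,Q_2$, that $\E\|\bX_1'+\bX_2'\|^2\le kT$, and that its output $\bY'$ yields an estimate of $\bS_1$ with distortion at most $\delta$. Suppose also that, for a number $g$ and a function $\psi$,
\[
\E\|\bS_2-g\bS_1-\psi(\bY')\|^2\le kx .
\]
If $g\ne0$, assume that this residual has zero mean and is independent of $(\bS_1,\bY')$. Let $v_1,v_2\ge0$ satisfy $Q_\nu+v_\nu^2\le P_\nu$, and let
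\[
1\le\Gamma\le\min\Bigl\{e^{2C_{12}},\ 1+\frac{(v_1+v_2)^2}{N+T}\Bigr\}.
\]
Then $(\delta/\Gamma,\ x+g^2\delta/\Gamma)$ is achievable.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Fix $\beta$, and put
\[
Q=\bar\beta P_2,\qquad P_0=(\sqrt{P_1}+\sqrt{\beta P_2})^2,\qquad \lambda=\sqrt{P_1/P_0}.
\]
Then $\Delta_\beta=(N+Q)/(N+Q+P_0)$. For $0\le a\le\sqrt{P_0}$, use the uncoded inner code
\[
X_1'=\lambda aS_1,\qquad X_2'=\bar\lambda aS_1+\sqrt{\frac{Q}{1-\rho^2}}\,(S_2-\rho S_1),
\]
with $v_1=\lambda\sqrt{P_0-a^2}$ and $v_2=\bar\lambda\sqrt{P_0-a^2}$. Both power constraints hold with equality. In Lemma~\ref{lem:layer} we may take
\[
T=a^2+Q,\qquad\delta=\frac{N+Q}{N+Q+a^2},\qquad\Gamma=\frac{N+Q+P_0}{N+Q+a^2},
\]
so that $\delta/\Gamma=\Delta_\beta$. Moreover,
\[
\E[S_2|S_1,Y']=(\rho-a\xi)S_1+\xi Y',\qquad\xi=\frac{\sqrt{(1-\rho^2)Q}}{N+Q}.
\]
The residual has variance $x_\beta$ and is independent of $(S_1,Y')$. Hence $(\Delta_\beta,\ x_\beta+(\rho-a\xi)^2\Delta_\beta)$ is achievable. The least value of $|\rho-a\xi|$ is $[\rho-\xi\sqrt{P_0}]^+$. Since $\xi^2P_0\Delta_\beta=(1-\Delta_\beta)(1-\rho^2-x_\beta)$, we obtain \eqref{eq:inf}.

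\subsection{Converse}

Fix a code. Let $K$ be the $2\times2$ error covariance matrix of $\E[(S_{1,k},S_{2,k})|\bY]$, averaged over $k$. Then $K\preceq{\sf K}_{SS}$, the distortions are at least $K_{11}$ and $K_{22}$, and
\begin{equation}\label{eq:det}
I(\bS_1,\bS_2;\bY)\ge\frac n2\log\frac{1-\rho^2}{\det K}.
\end{equation}
In particular, $K$ is nonsingular. Put
\[
g=K_{12}/K_{11},\qquad x=K_{22}-g^2K_{11}=\det K/K_{11}.
\]
Expanding $\det({\sf K}_{SS}-K)\ge0$ gives
\begin{equation}\label{eq:psd}
K_{11}(g-\rho)^2\le(1-K_{11})(1-\rho^2-x).
\end{equation}
Also $x\le1-\rho^2$, because Schur complements are monotone.

Let $Q=\frac1n\E\|\bX_2-\E[\bX_2|\bS_1]\|^2$. Given $(\bS_1,\bY)$, the estimate $\E[\bS_2|\bY]+g(\bS_1-\E[\bS_1|\bY])$ of $\bS_2$ has distortion $x$. Hence
\[
\frac n2\log\frac{1-\rho^2}{x}\le I(\bS_2;\bY|\bS_1)\le\frac n2\log\Bigl(1+\frac QN\Bigr).
\]
It follows that $x=x_\beta$ for some $\beta\in[0,1]$ with $\bar\beta P_2\le Q$. Since $\bX_1$ is a function of $\bS_1$,
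\[
\tfrac1n\E\langle\bX_1,\bX_2\rangle=\tfrac1n\E\langle\bX_1,\E[\bX_2|\bS_1]\rangle\le\sqrt{P_1(P_2-Q)}\le\sqrt{\beta P_1P_2}.
\]
Bounding $h(\bY)$ by the output power in \eqref{eq:det} now gives
\[
K_{11}x_\beta\ge\frac{(1-\rho^2)N}{N+P_1+P_2+2\sqrt{\beta P_1P_2}},
\]
that is, $K_{11}\ge\Delta_\beta$. By \eqref{eq:psd},
\[
g\sqrt{K_{11}}\ge\rho\sqrt{K_{11}}-\sqrt{(1-K_{11})(1-\rho^2-x_\beta)},
\]
and the right side is nondecreasing in $K_{11}$. Thus $K_{22}=x_\beta+g^2K_{11}$ satisfies the second inequality in \eqref{eq:inf}. The union of the regions \eqref{eq:inf} over $\beta\in[0,1]$ is closed, so it contains every achievable pair. \hfill$\square$

\section{Proof of Theorem~\ref{th:hr}}\label{sec:hr}

Put
\[
\epsilon=d^{1/3},\qquad\delta_\nu=(1+A\epsilon)d_\nu,\qquad P=P_1+P_2,\qquad B=\frac{4}{1-\rho^2}.
\]
Since $A\epsilon\le1$, we have $\delta_\nu\le2\epsilon^3$. The constants in $O(\cdot)$ below depend only on $\rho$, and $A$ is taken large compared with them.

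We have $\Pi\le(\sqrt{P_1}+\sqrt{P_2})^2\le2P$. So \eqref{eq:n3} gives $d_1d_2\ge(1-\rho^2)N/(2(N+P))$. It follows that $N/P=O(\epsilon^6)$. In particular $N\le P$, and
\begin{equation}\label{eq:dmin}
\min\{d_1,d_2\}\ge\frac{N}{B\epsilon^3P}.
\end{equation}

\subsection{Very unequal powers}

Suppose that $\min\{P_1,P_2\}\le B\epsilon^2P$. Then $\Pi\le(1+O(\epsilon))P$, and separation suffices.

Let $\tilde\rho^2=\rho^2(1-\delta_1)(1-\delta_2)$. Berger--Tung coding with Gaussian test channels \cite[Chapter~12]{EGK} attains $(\delta_1,\delta_2)$ if $R_1>l_1$, $R_2>l_2$ and $R_1+R_2>l_{12}$, where
\[
l_\nu=\frac12\log\frac{1-\tilde\rho^2}{\delta_\nu},\qquad l_{12}=\frac12\log\frac{1-\tilde\rho^2}{\delta_1\delta_2}.
\]
The MAC with conferencing \cite[Theorem~1]{BLW} supports all rates with $R_1<m_1$, $R_2<m_2$ and $R_1+R_2<m_{12}$, where
\[
m_1=C_{12}+\frac12\log\Bigl(1+\frac{P_1}N\Bigr),\quad m_2=\frac12\log\Bigl(1+\frac{P_2}N\Bigr),\quad m_{12}=\frac12\log\Bigl(1+\frac PN\Bigr).
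\]
Now $1-\tilde\rho^2=(1-\rho^2)(1+O(\epsilon^3))$. So \eqref{eq:n1}--\eqref{eq:n3} give $l_1<m_1$, $l_2<m_2$ and $l_{12}<m_{12}$ for large $A$. Also $l_1+l_2\le l_{12}$ and $m_{12}\le m_1+m_2$. We can therefore choose $R_\nu\in(l_\nu,m_\nu)$ with sum in $(l_{12},m_{12})$.

\subsection{The remaining case}

Suppose that $\min\{P_1,P_2\}>B\epsilon^2P$. We use the vector-quantizer of \cite[Theorem~IV.4]{LT} in the following form. Let
\[
\tilde\rho=\rho\sqrt{(1-e^{-2R_1})(1-e^{-2R_2})}.
\]
With powers $Q_1,Q_2$ and no conference, the pair $(e^{-2R_1},e^{-2R_2})$ is achievable if
\begin{align}
e^{2R_\nu}&<\frac{Q_\nu}{N}+\frac1{1-\tilde\rho^2},\qquad\nu=1,2,\label{eq:LT1}\\
e^{2(R_1+R_2)}&<\frac{N+Q_1+Q_2+2\tilde\rho\sqrt{Q_1Q_2}}{N(1-\tilde\rho^2)}.\label{eq:LT2}
\end{align}
Subtracting their means, we may assume that the inputs of such a code are centered. The maximal correlation of $\bS_1$ and $\bS_2$ is $\rho$ \cite{Wit}. So the sum of the inputs has power at most
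\[
T\triangleq Q_1+Q_2+2\rho\sqrt{Q_1Q_2}.
\]

Let $(a,b)$ attain the maximum in \eqref{eq:Pi}, and choose
\[
Q_1=(1-\epsilon)a^2+\epsilon P_1,\qquad Q_2=(1-\epsilon)b^2+\epsilon P_2,\qquad v_\nu=\sqrt{P_\nu-Q_\nu}.
\]
Let $\Gamma$ be the largest value allowed in Lemma~\ref{lem:layer}. We have $T\ge(1-\epsilon)T(a,b)$ and $(v_1+v_2)^2=(1-\epsilon)(\sqrt{P_1-a^2}+\sqrt{P_2-b^2})^2$. We also have $T\ge\epsilon P$ and $T+(v_1+v_2)^2\le2P$. Consequently,
\begin{equation}\label{eq:Gamma}
\Gamma(N+T)\ge(1-\epsilon)\Pi,\qquad 1\le\Gamma\le\frac{N+2P}{N+\epsilon P}\le\frac2\epsilon .
\end{equation}

Set $e^{-2R_1}=\Gamma\delta_1$ and $e^{-2R_2}=\delta_2$. Both are at most $4\epsilon^2$, so $\tilde\rho=\rho(1-O(\epsilon^2))$.

Since $Q_\nu\ge\epsilon P_\nu>B\epsilon^3P$, \eqref{eq:dmin} gives $Q_\nu\delta_\nu>N$. This implies \eqref{eq:LT1}. By \eqref{eq:Gamma} and \eqref{eq:n3}, the right side of \eqref{eq:LT2} is at least
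\[
(1-O(\epsilon))\frac{\Pi}{\Gamma N(1-\rho^2)}\ge\frac{1-O(\epsilon)}{\Gamma d_1d_2}.
\]
For large $A$ this exceeds $1/(\Gamma\delta_1\delta_2)$, which is the left side of \eqref{eq:LT2}.

Thus there are inner codes with distortions approaching $(\Gamma\delta_1,\delta_2)$. Lemma~\ref{lem:layer} with $g=0$ shows that $(\delta_1,\delta_2)$ is achievable. \hfill$\square$

\section{Proof of Corollaries~\ref{cor:snr} and~\ref{cor:sep}}\label{sec:cor}

By \eqref{eq:n3}, the limit inferior in Corollary~\ref{cor:snr} is at least $1-\rho^2$. Suppose that $d_1^*d_2^*\ge\lambda^2(1-\rho^2)N/\Pi$ along a sequence $N\to0$, for some $\lambda>1$. Then $(d_1^*/\lambda,d_2^*/\lambda)$ satisfies \eqref{eq:n3}. It also satisfies \eqref{eq:n1} and \eqref{eq:n2} for small $N$, because $N/d_1^*=O(d_2^*)\to0$ and $N/d_2^*=O(d_1^*)\to0$. By Theorem~\ref{th:hr}, a pair strictly smaller than $(d_1^*,d_2^*)$ is achievable for small $N$. This contradicts optimality and proves Corollary~\ref{cor:snr}.

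By \eqref{eq:omega}, $\omega(\theta)$ is positive and strictly decreasing in $\rho$. So \eqref{eq:Pidual} gives both strict inequalities in Corollary~\ref{cor:sep}. By \cite[Theorem~1]{BLW}, every rate pair of the MAC with conferencing satisfies, for some $a^2\le P_1$ and $b^2\le P_2$,
\[
Ne^{2(R_1+R_2)}\le\min\Bigl\{N+a^2+b^2+\bigl(\sqrt{P_1-a^2}+\sqrt{P_2-b^2}\bigr)^2,\ e^{2C_{12}}(N+a^2+b^2)\Bigr\}.
\]
The right side is at most $\Pi_0+e^{2C_{12}}N$. Any source code needs $e^{2(R_1+R_2)}\ge(1-\rho^2)/(d_1d_2)$. Combining the two bounds proves Corollary~\ref{cor:sep}. \hfill$\square$

\section{Proof of Theorem~\ref{th:point}}\label{sec:point}

Use the inner code $X_1'=aS_1$, $X_2'=bS_2$. Given its output, the sources have variances $(1-\rho^2)/(1+\rho a/b)$ and $(1-\rho^2)/(1+\rho b/a)$. Lemma~\ref{lem:layer} with $g=0$ and $\Gamma=e^{2C_{12}}$ shows that \eqref{eq:point} is achievable. By \eqref{eq:prod} with $N_0=N$, this pair satisfies
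\begin{equation}\label{eq:ptprod}
\frac{1-\rho^2}{d_1d_2}=e^{2C_{12}}\Bigl(1+\frac{T(a,b)}N\Bigr)=1+\frac{T(a,b)+(v_1+v_2)^2}{N}.
\end{equation}

Suppose that a sequence of codes achieves $(d_1',d_2')$ with $d_\nu'\le d_\nu$ and $\eta\triangleq\log(d_1d_2/(d_1'd_2'))>0$. By \eqref{eq:rd} and \eqref{eq:ptprod}, all but finitely many of the codes have
\[
\tfrac1n\E\|\bX_1+\bX_2\|^2\ge T(a,b)+(v_1+v_2)^2 .
\]
Put $\kappa=v_1/v_2$ and $\theta=\kappa/(1+\kappa)$, so that $\bar\theta v_1=\theta v_2$. Comparing \eqref{eq:quad} with \eqref{eq:budget} shows that these codes satisfy \eqref{eq:diff}. They satisfy \eqref{eq:MI} by the argument in \eqref{eq:dp}. Since $\rho a/b<\kappa<a/(\rho b)$, there are $\alpha_1,\alpha_2>0$ that produce this $\kappa$ in Lemma~\ref{lem:main}. The lemma thus applies with $\bY_0=\bY$.

We have
\begin{align*}
I(\bL;\bY|W)&\ge I(\bS_1,\bS_2;\bY)-nC_{12},\\
I(\bL;\bY|\bX_1,W)&\ge h(\bY|\bS_1)-h(\bZ)=I(\bS_2;\bY|\bS_1),\\
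I(\bL;\bY|\bX_2,W)&\ge h(\bY|\bS_2,W)-h(\bZ)\ge I(\bS_1;\bY|\bS_2)-nC_{12}.
\end{align*}
With \eqref{eq:rd}, \eqref{eq:point} and \eqref{eq:ptprod}, these give $J_0\ge\eta-o(1)$ and $J_1,J_2\ge-o(1)$ along the sequence. Let $\mu=\min\{\alpha_1,\alpha_2\}$, which exceeds $\gamma$. By \eqref{eq:two},
\[
(\mu-\gamma)J_0\le-(\alpha_1-\mu)J_1-(\alpha_2-\mu)J_2\le o(1).
\]
This contradicts $\eta>0$. \hfill$\square$

\appendix[Proof of Lemma~\ref{lem:layer}]

If $\Gamma=1$, the inner code itself suffices. Otherwise fix $0<R<R'<\frac12\log\Gamma$. Repeat the inner code independently, for a total length $n$, and let $\hat\bS_1'$ be its estimate of $\bS_1$.

{\it Source code.} Regard the $k$-blocks of $(\bS_1,\hat\bS_1')$ as a memoryless source with side-information at the receiver. The Wyner--Ziv theorem for general alphabets \cite{Wyner} applies to any test channel from $\bS_1$ to $\bU$. It states that every rate above $I(\bU;\bS_1|\hat\bS_1')$ per block suffices to approach the distortion of any fixed estimator based on $(\bU,\hat\bS_1')$.

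Let $\bU$ be $\bS_1$ plus independent white Gaussian noise of variance $\zeta=\delta/(e^{2R}-1)$. Then
\[
I(\bU;\bS_1|\hat\bS_1')\le h(\bU-\hat\bS_1')-\frac k2\log(2\pi e\zeta)\le kR .
\]
The estimator $\hat\bS_1'+\frac{\delta}{\delta+\zeta}(\bU-\hat\bS_1')$ has distortion at most $\delta\zeta/(\delta+\zeta)=\delta e^{-2R}$. So there are an index $W=f(\bS_1)$ with at most $e^{nR'}$ values, and an estimate $\hat\bS_1$ based on $(W,\bY')$, with distortion at most $\delta e^{-2R}+o(1)$. The index fits through the link.

Put $\hat\bS_2=g\hat\bS_1+\psi(\bY')$. Its error is the given residual plus $g(\bS_1-\hat\bS_1)$, and the latter is a function of $(\bS_1,\bY')$. So its distortion is at most $x+g^2\delta e^{-2R}+o(1)$.

{\it Channel code.} Draw codewords $\mathbf V(w)$ with IID standard Gaussian entries, independently of everything else, and send
\[
\bX_\nu=\bX_\nu'+v_\nu\mathbf V(W).
\]
Averaged over the codebook, the powers are at most $Q_\nu+v_\nu^2$. The receiver observes $(v_1+v_2)\mathbf V(W)+\bY'$. For any $\eta>0$, the law of large numbers gives $\|\bY'\|^2\le n(N+T+\eta)$ with probability tending to one.

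Conditionally on $(W,\bY')$ the codebook is still IID Gaussian, so the dependence between $W$ and $\bY'$ plays no role. With such a codebook and noise of that energy, nearest-neighbor decoding is reliable at every rate below $\frac12\log(1+(v_1+v_2)^2/(N+T+\eta))$ \cite{Lap}. Take $\eta$ small. With probability tending to one, the receiver then recovers $W$, subtracts the codeword to obtain $\bY'$, and computes $\hat\bS_1$ and $\hat\bS_2$.

Finally, the receiver projects each estimate onto the ball of radius $\sqrt{2n}$. This does not increase the error when $\|\bS_\nu\|^2\le2n$. In all cases the normalized squared error is at most $2\|\bS_\nu\|^2/n+4$, which is uniformly integrable. Decoding errors and the event $\|\bS_\nu\|^2>2n$ therefore contribute $o(1)$ to the distortion.

{\it Removing the randomness.} As $R'<\frac12\log\Gamma$, each nonzero $v_\nu$ may be reduced slightly. The corresponding average power is then strictly below $P_\nu$. If $v_\nu=0$, that power does not depend on the codebook. By Carath\'eodory's theorem, the average of the two powers and the two distortions is a convex combination of their values for at most five codebooks. Time-sharing among these, with rational weights close to the given ones, yields a deterministic code. It meets the power constraints, and its distortions are arbitrarily close to the averages. Letting $R\uparrow\frac12\log\Gamma$ completes the proof. \hfill$\square$

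\end{document}
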